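\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\dd}{\partial}
\newcommand{\N}{\mathbb N}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\LL}{\mathbf L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\gr}{\mathrm{gr}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}
\title[Prescribed period growth]
{Nil restricted Lie algebras and $p$-groups of prescribed period growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Zelmanov's solution of the Restricted Burnside Problem, periods of elements are unbounded
in a finitely generated infinite dimensional nil restricted Lie algebra,
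and in a finitely generated infinite residually finite $p$-group.
We study how the period can grow with the length of an element.
Let $\zeta(n)$ be the inverse function for the size of the universal objects of the Restricted Burnside Problem.
It grows slower than any iterated logarithm, and it bounds the period growth from below
(for groups, and for graded algebras over infinite fields).
\par
We prove that every non-decreasing function above $\zeta^5$ is, up to the standard equivalence,
the period growth of a 3-generated nil restricted Lie algebra of intermediate growth,
over any field of characteristic $p$.
Likewise, it is the period growth of a 4-generated residually finite $p$-group.
In particular, the period can oscillate between an almost bounded and an arbitrarily fast behaviour.
\end{abstract}
\maketitle

\section{Introduction}
A counterexample to a problem of Burnside or Kurosh type carries two natural functions.
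The first one is the growth, that is, the size of the ball of radius $n$.
The second one is the {\it period growth}, the largest period of an element of that ball.
It shows how far the example is from having a bounded exponent.
We determine the possible period growth functions of nil restricted Lie algebras
and of residually finite $p$-groups, apart from a narrow strip of almost constant functions,
see Theorems~\ref{TLie} and~\ref{Tgroup}.

\subsection{General and Restricted Burnside Problems}
Infinite finitely generated $p$-groups and infinite dimensional finitely generated nil algebras
were discovered by Golod~\cite{Golod}.
Explicit groups were found by Grigorchuk~\cite{Gri80} and by Gupta and Sidki~\cite{GuSi}.
These groups are residually finite, so their exponents cannot be bounded, by the following theorem.

\begin{Theorem}[Zelmanov~\cite{Ze90,Ze91}]\label{TZel}
A finitely generated Lie algebra that satisfies an identity $(\ad x)^N=0$ is nilpotent.
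For all $d,k$ and any prime $p$, the orders of finite $d$-generated groups of exponent dividing $p^k$ are bounded.
\end{Theorem}

The true size of these bounds is unknown, see the survey~\cite{VLZ}.

\subsection{Period growth of groups}
Period growth was introduced by Grigorchuk, who proved that it is polynomially bounded for his first group~\cite{Gri84}.
Bartholdi and \v Suni\'c improved the estimate and extended it to other spinal groups~\cite{BaSu}.
Bradford obtained Golod--Shafarevich $p$-groups of at most linear period growth~\cite{Brad}.
The result closest to ours is the next one. The function $\log^*_p$ is defined in Section~\ref{Sdef}.

\begin{Theorem}[Petschick~\cite{Pets}]\label{TPets}
There is a 4-generated infinite residually finite 2-group in which elements of length at most $n$
have order $O(8^{\log_2^*n})$.
\end{Theorem}

Petschick also observed that Theorem~\ref{TZel} gives a lower bound on period growth,
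and asked for the minimal growth types among infinite residually finite $p$-groups.
If a group is not required to be periodic and only its elements of finite order are counted,
then there are no a priori bounds, see~\cite{BBIP}.

\subsection{Nil restricted Lie algebras}
Lie analogues of the Grigorchuk group were constructed by Petrogradsky in characteristic~2~\cite{Pe06},
and by Shestakov and Zelmanov in every positive characteristic~\cite{ShZe}.
They consist of derivations of truncated polynomial rings and have a nil $p$-mapping.
Bahturin and Olshanskii obtained other examples, using subalgebras of finite codimension with free quotients~\cite{BaOl}.

\subsection{Oscillation and realization of functions}
Kassabov and Pak constructed groups whose growth oscillates between prescribed intermediate functions~\cite{KaPa}.
Petrogradsky's Phoenix algebras~\cite{Pe20}, which are our starting point,
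are nil restricted Lie algebras whose growth oscillates between a quasi-linear and an intermediate function.
Greenfeld and Zelmanov gave further nil examples~\cite{GrZe}.
Bell and Zelmanov described all growth functions of associative algebras~\cite{BeZe}.
We look for a description of this kind for period growth.

\section{Basic notions: restricted Lie algebras, Period growth}\label{Sdef}

\subsection{Restricted Lie algebras}
Throughout, $K$ is a field of characteristic $p>0$.
We refer to~\cite{Jac,Bah} for restricted Lie algebras $L$, their restricted enveloping algebras $u(L)$,
and the Poincar\'e--Birkhoff--Witt (PBW) theorem.
Subalgebras, ideals and homomorphisms are restricted unless stated otherwise.
We write $x^{p^e}$ for the $e$th iterate of the $p$-mapping, which is the usual power in $u(L)$.
If $C$ is a commutative associative algebra with unit, then $C\otimes L\subset C\otimes u(L)$ is a restricted Lie algebra.

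Let $L$ be generated by a finite set.
Denote by $L^{(n)}$ the span of the elements $w^{p^i}$,
where $w$ is a commutator of length $s$ in the generators and $sp^i\le n$.
By Jacobson's formula, the $p$-mapping sends $C\otimes L^{(n)}$ into $C\otimes L^{(pn)}$.
We call $L$ {\it graded} if it is graded by degree in the generators. Then $L^{(n)}=\oplus_{i\le n}L_i$.

The growth function is $\gamma_L(n)=\dim L^{(n)}$.
The growth is {\it subexponential} if $\limsup\frac1n\ln\gamma_L(n)=0$.
It is {\it intermediate} if, in addition, $\gamma_L$ eventually exceeds every polynomial.

Let $D_n(L)$ be the span of the elements $w^{p^i}$ as above with $sp^i\ge n$.
These ideals form the Zassenhaus filtration.
The condition $\cap_nD_n(L)=0$ is the analogue of residual finiteness of a $p$-group.
It holds in graded algebras.

\subsection{Period growth}
Let $e_L(n)$ be the least $e$ such that $x^{p^e}=0$ for all $x\in L^{(n)}$, or $\infty$ if there is no such $e$.
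The {\it period growth function} is $\pi_L(n)=p^{e_L(n)}$.
We define $e^*_L(n)\ge e_L(n)$ in the same way, with $x$ ranging over $C\otimes L^{(n)}$ for all $C$.
We say that $L$ has {\it strict exponent} $p^k$ if $x^{p^k}=0$ holds in all algebras $C\otimes L$.
Equivalently, all coefficients of the polynomials $(\sum t_ia_i)^{p^k}$, $a_i\in L$, vanish.
Over an infinite field this follows from the identity $x^{p^k}=0$ in $L$.

For a finitely generated group $G$, let $e_G(n)$ be the least $e$ such that $g^{p^e}=1$
for all $g$ of length at most $n$, and put $\pi_G(n)=p^{e_G(n)}$.

For non-decreasing functions we write $f\preccurlyeq g$ if $f(n)\le cg(cn)$ for some $c\in\N$ and all $n$.
We write $f\sim g$ if $f\preccurlyeq g\preccurlyeq f$.
The classes of $\pi_L$ and $\pi_G$ do not depend on the generating set.

\subsection{Burnside functions}
Let $F$ be the free restricted Lie algebra of rank 2 over $\Fp$,
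and let $R_k$ be its largest quotient of strict exponent $p^k$, $k\ge1$.
Its defining relations are the coefficients above with homogeneous $a_i$, so $R_k$ is graded.
By Theorem~\ref{TZel}, long commutators in the generators of $R_k$ vanish.
Hence $b(k):=\dim R_k$ is finite. Put
$$
\beta(n):=\min\{k\ge 1\mid b(k)\ge n\},\qquad \zeta(n):=p^{\beta(n)}.
$$
Let $b_\gr(k)$ be the largest order of a finite 2-generated group of exponent dividing $p^k$.
We define $\beta_\gr$ and $\zeta_\gr$ by the same formulas. The functions $\zeta,\zeta_\gr$ are unbounded.

Put $T_0=1$, $T_{k+1}=p^{T_k}$, and $\log^*_pn:=\min\{k\mid T_k\ge n\}$.
We shall see in Corollary~\ref{Cb} and Lemma~\ref{LextG} that
\begin{equation}\label{logstar}
\beta(n),\ \beta_\gr(n)\le\log^*_pn+1.
\end{equation}

\section{Main results: the spectrum of period growth}

\subsection{Restricted Lie algebras}
\begin{Theorem}\label{TLie}
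Let $K$ be a field of characteristic $p>0$.
Let $f$ be a non-decreasing function whose values are powers of $p$, and assume that $f(n)\ge\zeta(n)^5$ for large $n$.
Then there is a 3-generated graded restricted Lie algebra $\LL$ over $K$ such that:
\begin{enumerate}
\item $f(n)\le\pi_\LL(n)\le f(2n)$ for all large $n$;
\item the $p$-mapping of $\LL$ is nil;
\item $\LL$ has intermediate growth.
\end{enumerate}
Conversely, let $K$ be infinite, and let $L$ be a finitely generated infinite dimensional restricted Lie algebra
with $\cap_nD_n(L)=0$. Then $\pi_L\succcurlyeq\zeta$.
\end{Theorem}

The same functions are realized by the adjoint action.
Let $\eta_L(n)$ be the least $N$ such that $(\ad x)^N=0$ for all $x\in L^{(n)}$.

\begin{Corollary}\label{Cad}
Let $f\succcurlyeq\zeta^5$ be non-decreasing.
Then there is a 4-generated graded restricted Lie algebra $L$ over $K$, of intermediate growth,
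such that $\eta_L\sim\pi_L\sim f$.
\end{Corollary}

\subsection{Groups}
\begin{Theorem}\label{Tgroup}
Let $p$ be a prime and $f$ a non-decreasing function.
\begin{enumerate}
\item Let $G_0$ be a $d$-generated infinite residually finite $p$-group and $f\succcurlyeq\pi_{G_0}$.
Then $f\sim\pi_G$ for some $(d{+}2)$-generated infinite residually finite $p$-group $G$.
\item If $f\succcurlyeq\zeta_\gr^5$, then $f\sim\pi_G$ for some 4-generated infinite residually finite $p$-group~$G$.
\item Every finitely generated infinite residually finite $p$-group $G$ satisfies $\pi_G\succcurlyeq\zeta_\gr$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{Cexpl}
The following holds for nil restricted Lie algebras of intermediate growth,
and for finitely generated residually finite $p$-groups.
\begin{enumerate}
\item Every non-decreasing $f$ with $f(n)\ge p^{5\log^*_pn}$ for large $n$ is equivalent to a period growth function.
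This includes every iterated logarithm and every power $n^\alpha$, $\alpha>0$.
\item For any function $h:\N\to\N$ there is a period growth function which exceeds $h(n)$ for infinitely many $n$,
and is $O(p^{5\log_p^*n})$ along another infinite sequence.
\end{enumerate}
\end{Corollary}

\subsection{Remarks}
\begin{Remark}
No regularity of $f$ is required. It may make arbitrarily large jumps and stay constant for arbitrarily long.
So, above the threshold, there is no analogue of the inequalities that restrict the ordinary growth in~\cite{BeZe}.
\end{Remark}

\begin{Remark}
The description is not complete at the very bottom.
We do not decide which functions that enter the strip between $\zeta$ and $\zeta^5$ are realized,
and we do not compute $\zeta$ or $\zeta_\gr$.
The lower bound for algebras is proved over infinite fields only.
We make no claim about the word growth of the groups.
\end{Remark}

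\begin{Remark}
Several ingredients are borrowed.
Sections placed at distant points of an elementary abelian group are the idea behind Theorem~\ref{TPets},
and claim iii) of Theorem~\ref{Tgroup} is essentially the observation made in~\cite{Pets}.
Our gates are a Lie version of this idea, with tails as in~\cite{Pe06,ShZe,Pe20}.
Inequality~\eqref{logstar} goes back to an argument of Newman, see~\cite{VLZ}.
Our extensions are forms of the Kaloujnine--Krasner embedding.
Subdirect products of finite pieces, one for each scale, are used as in~\cite{KaPa}.
\end{Remark}

\subsection{Path to the main results}
\begin{enumerate}
\item Section~\ref{Sext} places a given algebra below a finite dimensional one, with control of periods and degrees.
\item Section~\ref{Sgate} introduces {\it gates}.
A gate contains a given algebra, but its short elements have period at most $p^2$.
Alternating the algebras $R_k$ with gates, we get an algebra of almost bounded period.
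\item Section~\ref{Sraise} changes the $p$-mapping so as to raise the period at each scale,
without affecting shorter elements.
\item Section~\ref{Sgroups} treats groups. There the period is raised by a gate built along the orbit of one word.
\item Section~\ref{Sproofs} completes the proofs.
\end{enumerate}

\section{Extensions of finite dimensional algebras}\label{Sext}

In this section and the next one, the ground field is $\Fp$.

\subsection{Construction}
Fix $k\ge1$, write $R_k=F/H$, and put $b=b(k)$.
Choose homogeneous $q_1,\dots,q_b\in F$ that form a basis modulo $H$.
Let $\tau=(p-1)\sum_i\deg q_i$ be the top degree of $u(R_k)$.
By Witt's theorem~\cite{Witt,Bah}, $H$ is a free restricted Lie algebra on a set $Y$ of homogeneous elements.

\begin{Lemma}\label{LY}
\begin{enumerate}
\item $|Y|=p^b+1$, and the degrees of elements of $Y$ lie between $2$ and $\tau+1$.
\item $\tau\le p^kb^2$.
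\end{enumerate}
\end{Lemma}
\begin{proof}
Let $Y(z)$ be the generating function of $Y$, and let $U(z)$ be the Hilbert series of $u(R_k)$.
The PBW theorem gives $1/(1-2z)=U(z)/(1-Y(z))$. So $Y(z)=1+(2z-1)U(z)$,
where $U(1)=p^b$ and $\deg U=\tau$. Also, $H$ has no elements of degree one. This proves i).

A nonzero commutator in the generators of $R_k$ has length at most $b$,
since otherwise there would be more than $b$ nonzero components.
Hence $\deg q_i\le p^{k-1}b$, and ii) follows.
\end{proof}

Let $\theta:H\to M$ be an epimorphism onto a restricted Lie algebra.
Put $O=\Fp[t_1,\dots,t_b]/(t_1^p,\dots,t_b^p)$.
Since $t_i^p=0$, the Leibniz rule shows that $\sum_{j<p}t_i^j(\ad q_i)^j/j!$
is an automorphism of the associative $O$-algebra $O\otimes u(F)$. It preserves $O\otimes H$.
Composing these $b$ automorphisms with $1\otimes\theta$, we get a homomorphism
$$
\Psi:H\to O\otimes M,\qquad
\Psi(h)=\sum_{0\le j_i<p}\frac{t_1^{j_1}\cdots t_b^{j_b}}{j_1!\cdots j_b!}\otimes
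\theta\big((\ad q_1)^{j_1}\cdots(\ad q_b)^{j_b}h\big).
$$
Extend $\ad$ to an action of $u(F)$. We have $u(F)=\sum_j u(H)q_1^{j_1}\cdots q_b^{j_b}$,
and $\ad u(H)$ preserves $\ker\theta$. Therefore
$$
\ker\Psi=\{h\in H\mid\theta((\ad v)h)=0\text{ for all }v\in u(F)\}.
$$
This is an ideal of $F$. We define $E_k(M):=F/\ker\Psi$.

\subsection{Properties}
Let $M$ be graded. We call $\theta$ {\it homogeneous} if, for some $D$,
it sends several elements of $Y$ of degree $D$ to the generators of $M$, and all other elements of $Y$ to zero.

\begin{Lemma}\label{Lext}
Let $E=E_k(M)$.
\begin{enumerate}
\item $E$ maps onto $R_k$, and a subalgebra of $E$ maps onto $M$.
\item If $M$ has strict exponent $p^l$, then $E$ has strict exponent $p^{k+l}$.
\item If $\theta$ is homogeneous, then $E$ is graded, and
$$
e^*_E(n)\le k+e^*_M(p^kn+\tau),\qquad \gamma_E(n)\le b+p^b\gamma_M\big((n+\tau)/2\big).
$$
\end{enumerate}
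\end{Lemma}
\begin{proof}
Claim i) holds because $\ker\Psi\subset\ker\theta\subset H$.
For $x\in C\otimes F$ we have $x^{p^k}\in C\otimes H$,
and $C\otimes(H/\ker\Psi)$ embeds into $(C\otimes O)\otimes M$. This proves ii).

Let $\theta$ be homogeneous. Then $\ker\theta$ is graded, hence so is $\ker\Psi$.
Also $\theta(H\cap F^{(N)})\subset M^{(N/D)}$, where $D\ge2$. Thus
$$
\Psi(H\cap F^{(N)})\subset O\otimes M^{((N+\tau)/2)}.
$$
Taking $N=n$ we get the bound on the growth.
If $x\in C\otimes F^{(n)}$, then $x^{p^k}\in C\otimes(H\cap F^{(p^kn)})$, and we take $N=p^kn$.
\end{proof}

\begin{Corollary}\label{Cb}
\begin{enumerate}
\item $b(k+1)\ge p^{b(k)}$. Hence $\beta(n)\le\log_p^*n+1$, and $b(k)\ge p^k$ for $k\ge2$.
\item For every $d$ there is $c$ such that, for all $l$,
any $d$-generated algebra of strict exponent $p^l$ has dimension at most $b(l+c)$.
\end{enumerate}
\end{Corollary}
\begin{proof}
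For i), apply Lemma~\ref{Lext} to the abelian algebra $M$ with basis $Y$ and zero $p$-mapping.
Since $b(1)\ge2$, we get $b(k)\ge T_{k-1}$ and $b(k)\ge k+1$, which give the other two inequalities.
For ii), choose $c$ with $p^{b(c)}+1\ge d$, and consider $E_c(M)$.
\end{proof}

\section{Gates and an algebra of almost bounded period}\label{Sgate}

\subsection{Gates}
Let $M$ be a graded algebra with generators $a_1,a_2$, and let $r\ge1$.
Put $B=\Fp[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p)$, with maximal ideal $\mm$.
Set $s=r(p-1)$ and $\omega=(y_1\cdots y_r)^{p-1}$, so that $\mm^{s+1}=0$. We let $\mm^j=B$ for $j\le0$.
The partial derivatives $\dd_1,\dots,\dd_r$ span an abelian algebra $A$ with zero $p$-mapping. Consider
$$
W(M):=A\ltimes(B\otimes M)\subset\End(B)\otimes u(M).
$$
The {\it gate} $\Gamma_r(M)$ is the subalgebra of $W(M)$ generated by
$\dd_1,\dots,\dd_r$, $\omega\otimes a_1$, $\omega\otimes a_2$.

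\begin{Lemma}\label{Lgate}
The algebra $\Gamma=\Gamma_r(M)$ is graded, and:
\begin{enumerate}
\item $\Gamma$ contains $1\otimes M$;
\item $\gamma_\Gamma(m)\le r+p^r\gamma_M(m)$;
\item $e^*_\Gamma(m)\le1+e^*_M(pm)$;
\item $e^*_\Gamma(m)\le2$ whenever $2pm\le r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Applying $\prod_i(\ad\dd_i)^{p-1}$ to $\omega\otimes a_j$ we get $\pm1\otimes a_j$. This proves i).

Give $y_i$ degree $-1$, $\dd_i$ degree $1$, and $M_i$ degree $(s+1)i$.
This is a grading of $W(M)$ in which all generators of $\Gamma$ have degree one. Hence
\begin{equation}\label{ball}
\Gamma^{(m)}\subset A\oplus\sum_{i\ge1}\mm^{(s+1)i-m}\otimes M_i .
\end{equation}
A nonzero summand has $(s+1)i-m\le s$, so $i\le m$. This proves ii).

Let $x\in C\otimes\Gamma^{(m)}$. The $p$-mapping of $C\otimes A$ is zero.
So $x^p$ lies in $C\otimes\Gamma^{(pm)}$ and has no component in $C\otimes A$.
By~\eqref{ball}, $x^p\in J\otimes M^{(pm)}$, where $J=C\otimes\mm^{s+1-pm}$. This proves iii).
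If $2pm\le r\le s$, then $J^2=0$. Then $J\otimes M$ is abelian with zero $p$-mapping, and $x^{p^2}=0$.
\end{proof}

\subsection{The tower}
\begin{Theorem}\label{Tslow}
There is a 2-generated infinite dimensional graded restricted Lie algebra $L$ over $\Fp$, of subexponential growth,
such that $e_L^*(n)\le5\beta(n)-2$ for all large $n$.
\end{Theorem}
\begin{proof}
Put $k_j=2^j$, $b_j=b(k_j)$ and $r_j=b_j^{10}$. Let $\tau_j$ be the number $\tau$ for $k=k_j$.
By Lemma~\ref{LY} and Corollary~\ref{Cb}, we have $p^{k_j}\le b_j$ and $\tau_j\le b_j^3$.
So at least $p^{b_j}/b_j^3$ elements of $Y$ share one degree.
Choose $j_0\ge1$ such that, for all $j\ge j_0$, this number is at least $r_j+2$,
and also $b_j\ge2p$ and $b_{j+1}\ge b_j^2$.

For each $j\ge j_0$ fix $r_j+2$ elements of $Y$ of one degree.
For any graded ideal $N$ of $F$, they define a homogeneous epimorphism onto $\Gamma_{r_j}(F/N)$. Write
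$$
E_{k_j}\big(\Gamma_{r_j}(F/N)\big)=F/\Phi_j(N).
$$
The kernel of $W(F)\to W(F/N)$ is $B\otimes N$.
So $\Phi_j(N)$ is the preimage of $O\otimes B\otimes N$ under one fixed map $H\to O\otimes W(F)$.
Hence $\Phi_j$ preserves inclusions and intersections. Put
$$
N_j:=\bigcap_{l\ge j}\Phi_j\Phi_{j+1}\cdots\Phi_l(F),\qquad M_j:=F/N_j,\qquad L:=M_{j_0}.
$$
Then $N_j=\Phi_j(N_{j+1})$, that is, $M_j=E_{k_j}(\Gamma_{r_j}(M_{j+1}))$.
By claims i) of Lemmas~\ref{Lext} and~\ref{Lgate}, $\dim L\ge\dim M_j\ge b_j$ for all $j$.
So $L$ is infinite dimensional.

Let $\lambda_j=\limsup\frac1n\ln\gamma_{M_j}(n)$.
The growth bounds of the two lemmas give $\lambda_j\le\lambda_{j+1}/2$.
Since $\lambda_j\le\ln2$ for all $j$, we get $\lambda_{j_0}=0$.

It remains to bound the period. Let $n$ be large, and let $J$ be minimal with $2^J\ge\beta(n)$.
Then $J\ge j_0$, $n\le b_J$, and $2^J\le2\beta(n)$. Define
$$
n_{j_0}=n,\qquad m_j=p^{k_j}n_j+\tau_j,\qquad n_{j+1}=pm_j\le2pb_j^3n_j\le b_j^4n_j .
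$$
Since $\prod_{j_0\le j\le J}b_j\le b_J^2$, we get $2pm_J\le2b_J^9\le r_J$.
The two lemmas now give
$$
e^*_{M_j}(n_j)\le k_j+1+e^*_{M_{j+1}}(n_{j+1})\quad(j<J),\qquad e^*_{M_J}(n_J)\le k_J+2.
$$
Therefore $e_L^*(n)\le2^{J+1}+J+1\le4\beta(n)+\log_2\beta(n)+2$.
As $\beta(n)\to\infty$, this is eventually at most $5\beta(n)-2$.
\end{proof}

\section{Raising the period of a restricted Lie algebra}\label{Sraise}

Now the field $K$ is arbitrary. We need linear functions that detect an element of degree at most $n$,
but vanish on all $p$-powers of elements of degree less than $n/2$.
These powers may have degree far above $n$, so the grading does not suffice. We use the PBW filtration instead.

\subsection{The regular extension}
Let $L$ be a finitely generated graded restricted Lie algebra and $U=u(L)$.
Let $P(L):=L\ltimes U$, where $U$ is an abelian ideal with zero $p$-mapping and $L$ acts by left multiplication.
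It is generated by the generators of $L$ and by $1\in U$. It is graded, with $U_i$ placed in degree $i+1$.
Representing $x+v$ by the matrix $\left(\begin{smallmatrix}x&v\\0&0\end{smallmatrix}\right)$ over $U$, we get
\begin{equation}\label{power}
(x+v)^{p^i}=x^{p^i}+x^{p^i-1}v,\qquad x\in L,\ v\in U,
\end{equation}
where the first summand is in $L$ and the second one is in the ideal $U$.

\begin{Lemma}\label{LP}
\begin{enumerate}
\item $e_{P(L)}(n)\le e_L(n)+1$.
\item If $L$ is nil and infinite dimensional, then $L_i\ne0$ for all $i\ge1$.
If, in addition, $L$ has subexponential growth, then $P(L)$ has intermediate growth.
\end{enumerate}
\end{Lemma}
\begin{proof}
Claim i) follows from~\eqref{power}.
If $L_i=0$, then only finitely many commutators in the generators are nonzero.
Since $L$ is nil, it is then finite dimensional.

So $\dim U_n$ is at least the number of partitions of $n$ into distinct parts, which is superpolynomial.
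The Hilbert series of $U$ is dominated by $\prod_i(1-z^i)^{-\dim L_i}$.
This product converges for $|z|<1$ when $L$ has subexponential growth (cf.~\cite{Smith}).
\end{proof}

\begin{Lemma}\label{Lphi}
Let $L$ be infinite dimensional with $e_L(n)=o(\sqrt n)$, and let $P=P(L)$.
For every large $n$ there are an integer $d_n\le n$ and a nonzero linear function $\phi_n:P\to K$ such that:
\begin{enumerate}
\item $\phi_n(P_d)=0$ for $d\ne d_n$;
\item $\phi_n(y^{p^i})=0$ for all $i\ge0$ and all $y\in P^{(m)}$ with $m<n/2$.
\end{enumerate}
In particular, $d_n\ge n/2$.
\end{Lemma}
\begin{proof}
Take a homogeneous basis of $L$ and the corresponding PBW basis of $U$.
The {\it length} of a basis monomial is the number of its factors, counted with multiplicity.
A product of $l$ elements of $L$ is a combination of monomials of length at most $l$.
Let $\nu(m)$ be the largest length of a monomial of degree at most $m$.

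List the degrees of the basis elements of $L$, each repeated $p-1$ times, as $\delta_1\le\delta_2\le\cdots$.
Put $S_l=\delta_1+\cdots+\delta_l$. Then $\nu(m)=\max\{l\mid S_l\le m\}$.
By Lemma~\ref{LP} all degrees occur, so $\delta_{l+1}\le\delta_l+1$ and $S_l\ge\delta_l^2/2$.
Hence $\delta_l\le2\sqrt m+1\le3\sqrt m$ for $l\le\nu(2m)+1$.
Since $S_{\nu(2m)+1}-S_{\nu(m)}>m$, we obtain, for large $m$,
\begin{equation}\label{nu}
\nu(2m)-\nu(m)\ge\sqrt m/3-1>(p-1)e_L(m).
\end{equation}

Choose a monomial $w_n$ of degree at most $n-1$ and length $\nu(n-1)$.
Let $\phi_n(x+v)$ be the coefficient of $w_n$ in $v$, and let $d_n=\deg w_n+1$. Then i) holds.

It suffices to prove ii) for $m=\lfloor(n-1)/2\rfloor$. Let $y=x+v\in P^{(m)}$.
If $i>e_L(m)$, then $x^{p^i-1}=0$.
If $i\le e_L(m)$, then $x^{p^i-1}=\prod_{j<i}(x^{p^j})^{p-1}$ is a product of at most $(p-1)e_L(m)$ elements of $L$.
By~\eqref{nu}, all monomials of $x^{p^i-1}v$ have length less than $\nu(2m)\le\nu(n-1)$.
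So $w_n$ is not among them, and ii) follows from~\eqref{power}.
\end{proof}

\subsection{Changing the $p$-mapping}
\begin{Theorem}\label{Traise}
Let $L$ be a $d$-generated infinite dimensional graded restricted Lie algebra of subexponential growth,
with $e_L(n)=o(\sqrt n)$. Let $g:\N\to\N$ be non-decreasing, with $g(n)\ge e_L(n)+2$ for large $n$.
Then there is a $(d{+}1)$-generated graded algebra $\LL$ of intermediate growth such that
$g(n)\le e_\LL(n)\le g(2n)$ for large $n$.
\end{Theorem}
\begin{proof}
Let $P=P(L)$. Below, $n$ runs over all integers that are large enough for Lemma~\ref{Lphi} and for the assumption on $g$.

Let $i_n$ be the largest $i$ such that $\phi_n(y^{p^i})\ne0$ for some $y\in P$.
It exists, since $\phi_n\ne0$ and such an $i$ satisfies $p^i\le d_n$.
The components of $y$ of degree above $n$ do not affect $\phi_n(y^{p^i})$.
So the maximum is attained at some $y_n\in P^{(n)}$.
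By Lemma~\ref{LP}, $i_n\le e_L(n)$. Hence
$$
h_n:=g(n)-i_n-1\ge1.
$$
Let $Z_n$ be the abelian algebra with basis $z_n,z_n^p,\dots,z_n^{p^{h_n-1}}$, where $z_n^{p^{h_n}}=0$.
Give $z_n$ the degree $pd_n\ge n$, and put $Z=\oplus_nZ_n$.
On the direct sum $P\oplus Z$ define a new operation
$$
(y+z)^{\langle p\rangle}:=y^p+z^p+\sum_n\phi_n(y)^pz_n,\qquad y\in P,\ z\in Z.
$$
The sum is finite. The new operation differs from the old one by a $p$-semilinear map into the centre.
So it is a $p$-mapping~\cite[Ch.~V]{Jac}, and it respects the grading. By induction, its $e$th iterate is
\begin{equation}\label{iterate}
(y+z)^{\langle p\rangle^e}=y^{p^e}+z^{p^e}+\sum_n\sum_{i=0}^{e-1}\phi_n(y^{p^i})^{p^{e-i}}\,z_n^{p^{e-1-i}}.
\end{equation}
Let $\LL$ be the subalgebra generated, with respect to the new $p$-mapping, by the generators of $P$.
It is graded, and the projection onto $P$ maps $\LL^{(m)}$ onto $P^{(m)}$.
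The part of $Z$ of degree at most $m$ has dimension at most $m(1+\log_pm)$.
So $\LL$ has intermediate growth by Lemma~\ref{LP}.

{\it Upper bound.} Let $m$ be large, $y+z\in\LL^{(m)}$, and $e=g(2m)$. Then $y^{p^e}=0$.
The element $z$ has components only in $Z_n$ with $n\le m$, so $z^{p^e}=0$.
By Lemma~\ref{Lphi}, a nonzero coefficient in the double sum of~\eqref{iterate} has $n\le2m$ and $i\le i_n$.
In that case $e-1-i\ge g(n)-1-i_n=h_n$, and the term vanishes. Thus $e_\LL(m)\le g(2m)$.

{\it Lower bound.} Lift $y_n$ to $y_n+z\in\LL^{(n)}$, and put $e=g(n)-1=i_n+h_n$.
Consider the $Z_n$-component of~\eqref{iterate}.
The term $z^{p^e}$ does not contribute, since $e\ge h_n$.
The terms with $i>i_n$ have zero coefficients, and those with $i<i_n$ have $e-1-i\ge h_n$.
The term with $i=i_n$ is a nonzero multiple of $z_n^{p^{h_n-1}}$. Thus $e_\LL(n)\ge g(n)$.
\end{proof}

\section{Residually finite $p$-groups}\label{Sgroups}

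\subsection{Labelled actions}
Let the free group on a set $S$ act on the right on a finite set $X$.
Attach a {\it label} $c(\xi,s)$ from a group $M$ to every pair $\xi\in X$, $s\in S$.
Extend it to all words by the rule $c(\xi,gh)=c(\xi,g)c(\xi g,h)$.
This defines a homomorphism into the wreath product $M\wr\Sym(X)$.
We call $c(\xi,g)$ the {\it section} of $g$ at $\xi$.

In our constructions each label is trivial, a generator of $M$, or the inverse of a generator.
So sections are not longer than $g$.
If $g^m$ acts trivially on $X$, then $c(\xi,g^{mN})=c(\xi,g^m)^N$.
Thus $g^{mN}$ is trivial exactly when all sections of $g^m$ have order dividing $N$.

\begin{Lemma}\label{LextG}
Let $Q$ be a finite 2-generated group of exponent dividing $p^k$, and let $M$ have at most $|Q|+1$ generators.
There is a 2-generated group $E=E_Q(M)\le M\wr Q$ such that $E$ maps onto $Q$, a subgroup of $E$ maps onto $M$, and
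$e_E(n)\le k+e_M(p^kn)$. Consequently:
\begin{enumerate}
\item $b_\gr(k+1)\ge p^{b_\gr(k)}$, so $\beta_\gr(n)\le\log^*_pn+1$;
\item for every $d$ there is $c$ such that, for all $l$, any finite $d$-generated group of exponent dividing $p^l$
has order at most $b_\gr(l+c)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $X=Q$. The Cayley graph has $|Q|+1$ edges outside a spanning tree.
Label some of them by the generators of $M$, and label all other edges by $1$.
The sections at the identity of words that are trivial in $Q$ fill $M$. The inequality follows from the rule above.
For i), take $Q$ of order $b_\gr(k)$ and $M=C_p^{|Q|}$. For ii), take any $Q$ with $|Q|+1\ge d$.
\end{proof}

\subsection{Gates for groups}
Let $P$ be a group generated by $\sigma_1,\dots,\sigma_l$, where $\sigma_i^p=1$.
Let $A=\Fp^R$, and choose points $o_1,\dots,o_l\in A$, any two of which differ in at least $r$ coordinates.
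Let $u_i\in P\wr A$ fix $A$ pointwise, with label $\sigma_i$ at $o_i$ and trivial labels elsewhere.
The subgroup $\Gamma$ generated by $u_1,\dots,u_l$ and the standard basis of $A$ is a {\it gate of width $r$} over $P$.

\begin{Lemma}\label{LgateG}
$\Gamma$ contains a copy of $P$, and $e_\Gamma(m)\le1+e_P(pm)$. If $pm<r$, then $e_\Gamma(m)\le2$.
\end{Lemma}
\begin{proof}
Conjugating by translations, we move the labels of all $u_i$ to one point. This gives a copy of $P$.
If $g$ has length at most $m$, then $g^p$ acts trivially on $A$ and has length at most $pm$.
This gives the inequality. Each letter changes at most one coordinate of a point.
So, if $pm<r$, the path of a point under $g^p$ meets at most one $o_i$.
Then every section of $g^p$ is a power of a single $\sigma_i$, and $g^{p^2}=1$.
\end{proof}

We obtain generators of order $p$ as follows.
Let $\sigma$ generate the top group of $M\wr C_p$. For $a\in M$ put
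$$
\sigma_a:=(a,a^{-1},1,\dots,1)\,\sigma .
$$
Then $\sigma_a^p=1$, and $\sigma_a\sigma^{-1}=(a,a^{-1},1,\dots,1)$.

\begin{Theorem}\label{TslowG}
There is a 2-generated infinite residually finite $p$-group $G_0$ with $\pi_{G_0}\preccurlyeq\zeta_\gr^5$.
\end{Theorem}
\begin{proof}
For $M=\langle a_1,a_2\rangle$, let $P=\langle\sigma,\sigma_{a_1},\sigma_{a_2}\rangle$.
A subgroup of $P$ maps onto $M$, and $e_P(m)\le1+e_M(pm)$.
Let $\Gamma_r(M)$ be the gate over $P$ with $R=2r$ and the points $0$, $(1^r,0^r)$, $(0^r,1^r)$.
It has width $r$ and $2r+3$ generators, and $e_{\Gamma_r(M)}(m)\le2+e_M(p^2m)$.

Put $k_j=2^j$, $b_j=b_\gr(k_j)$, $c_j=b_\gr(k_j-1)$, and $r_j=\lfloor(b_j-2)/2\rfloor$.
Let $Q_j$ be a 2-generated group of order $b_j$ and exponent dividing $p^{k_j}$.
We have $b_j\ge p^{c_j}$ and $c_j\ge p^{k_j-1}$. So there is $j_0\ge1$ such that
\begin{equation}\label{width}
p^{4k_j+1}c_j\le p^5c_j^5<r_j,\qquad j\ge j_0.
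\end{equation}
Let $\mathcal F$ be the free group of rank 2. For $N\trianglelefteq\mathcal F$ write
$E_{Q_j}(\Gamma_{r_j}(\mathcal F/N))=\mathcal F/\Phi_j(N)$, using a labelling that does not depend on $N$.
A word lies in $\Phi_j(N)$ exactly when it acts trivially on a fixed finite set and all its sections lie in $N$.
So $\Phi_j$ preserves inclusions and intersections. As in Theorem~\ref{Tslow}, the groups
$$
M_j:=\mathcal F\Big/\bigcap_{l\ge j}\Phi_j\cdots\Phi_l(\mathcal F)
$$
satisfy $M_j=E_{Q_j}(\Gamma_{r_j}(M_{j+1}))$. Put $G_0=M_{j_0}$.
Each subgroup in the intersection has finite index, so $G_0$ is residually finite.
Also $|G_0|\ge b_j$ for all $j$.

Let $n$ be large, and let $J$ be minimal with $2^J\ge\beta_\gr(n)+1$. Then $n\le c_J$.
Each stage $j<J$ adds $k_j+2$ to the bound on $e_{G_0}(n)$, and multiplies the length by at most $p^{k_j+2}$.
The sections that enter the gate of stage $J$ therefore have length at most $np^{2k_J+2J}\le c_Jp^{4k_J}$.
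By~\eqref{width} and Lemma~\ref{LgateG}, their orders divide $p^2$. Hence
$$
e_{G_0}(n)\le\sum_{j=j_0}^J(k_j+2)\le2^{J+1}+2J\le5\beta_\gr(n)
$$
for large $n$, because $2^J\le2\beta_\gr(n)+2$. In particular, $G_0$ is a $p$-group.
\end{proof}

\subsection{Raising the period of a group}
Passing to a power multiplies the length of a word, so a short word might cross a gate meant for longer ones.
Also, a long word might acquire a larger order than we intend.
We avoid both effects by building the gate along the orbit of a word for which the multiplication is as large as possible.

\begin{Theorem}\label{TraiseG}
Let $G_0$ be an infinite residually finite $p$-group generated by a finite set $S$.
Let $f\ge\pi_{G_0}$ be a non-decreasing function whose values are powers of $p$.
There is an infinite residually finite $p$-group $G$, generated by $|S|+2$ elements, such that for all $n\ge1$
$$
\pi_G(n)\le p^3f(2pn),\qquad f(n)\le\pi_G(4pn).
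$$
\end{Theorem}
\begin{proof}
Add two letters $t,y$ to $S$. Fix a power $q\ge p$ of $p$.
The group $G_0$ has arbitrarily large finite quotients, which are $p$-groups.
So it has a quotient $Q$ of order exactly $q$.
Let $m\ge p$ be the exponent of $Q$, and choose a word $x_0$ in $S$, of length less than $q$, that has order $m$ in $Q$.
Then $m\le\pi_{G_0}(q)\le f(q)$, so $N:=f(q)/m$ is a power of $p$.

{\it The action.} Let $X=Q\times\Fp^Q$, and let $\varepsilon_v$, $v\in Q$, be the standard basis of $\Fp^Q$. Put
$$
(v,\lambda)s=(vs,\lambda)\quad(s\in S),\qquad(v,\lambda)t=(v,\lambda+\varepsilon_v),\qquad(v,\lambda)y=(v,\lambda).
$$
Send $t,y$ to $1\in Q$. If a word $g$ has order $m'$ in $Q$,
then $g^{m'}$ fixes $v$ and adds to $\lambda$ a vector that depends only on $v$. So $g^{pm'}$ acts trivially on $X$.

{\it The special word.} Walk around a spanning tree of the Cayley graph of $Q$,
and insert the letter $y$ at the first visit of each vertex.
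We get a word $w$ of length less than $3q$ that is trivial in $Q$.
From any starting vertex, $w$ applies $y$ exactly once at each vertex.
Put $x=twx_0$. Its length is at most $4q$.

Follow the point $\xi=(1,0)$ along the word $x^{pm}$.
In round $i$, where $0\le i<pm$, the letter $y$ is applied once at each point of $Q\times\{\lambda_i\}$, where
$$
\lambda_i=\varepsilon_1+\varepsilon_{x_0}+\cdots+\varepsilon_{x_0^i}.
$$
The vectors $\lambda_i$ are distinct.
Indeed, $\lambda_{i+l}-\lambda_i$ is a sum of $l$ consecutive terms of a periodic sequence of $m$ distinct basis vectors.
It vanishes only if $pm$ divides $l$.
Thus $y$ is applied at $pmq$ distinct points. Denote them, in order, by $\xi_0,\xi_1,\dots,\xi_{r+1}$, where $r=pmq-2$.

{\it The labels.} Let $a$ generate a cyclic group of order $N$, and let $P=\langle\sigma_a,\sigma^{-1}\rangle\le C_N\wr C_p$.
The exponent of $P$ divides $pN$, and $\sigma_a\sigma^{-1}$ has order $N$.
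Let $\Gamma$ be the gate over $P$ with $A=\Fp^r$,
where $u_1$ has label $\sigma_a$ at $0$, and $u_2$ has label $\sigma^{-1}$ at $\mathbf 1=(1,\dots,1)$. Its width is $r$.

Label the letter $y$ by $u_1$ at $\xi_0$, by the $j$th basis vector of $A$ at $\xi_j$ for $1\le j\le r$,
and by $u_2$ at $\xi_{r+1}$. All other labels are trivial.
Let $G_q\le\Gamma\wr\Sym(X)$ be the resulting finite group. It has three properties.
\begin{enumerate}
\item {\it The exponent of $G_q$ divides $p^3f(q)$.}
Indeed, $g^{pm}$ acts trivially on $X$, and the exponent of $\Gamma$ divides $p^2N$.
\item {\it The order of $x$ in $G_q$ is at least $f(q)$.}
The section of $x^{pm}$ at $\xi$ is $u_1\mathbf 1u_2$.
The $p$th power of this element fixes $A$, and its section at $0$ is $\sigma_a\sigma^{-1}$.
So $x^{pm}$ has order at least $pN$. As $G_q$ is a $p$-group, $x$ has order at least $p^2mN\ge f(q)$.
\item {\it A word $g$ of length at most $n\le q/(2p)$ has order at most $p^3\pi_{G_0}(n)$ in $G_q$.}
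Its order $m'$ in $Q$ is at most $\min\{m,\pi_{G_0}(n)\}$.
The sections of $g^{pm'}$ have length at most $pmn$, and $p\cdot pmn\le pmq/2<r$, since $pmq\ge8$.
By Lemma~\ref{LgateG}, their orders divide $p^2$.
\end{enumerate}

Let $G$ be the image of the free group on $S\cup\{t,y\}$ in $\prod_qG_q$.
It is residually finite. It is infinite, since it maps onto every $Q$.
To a word of length at most $n$ apply i) when $q<2pn$, and iii) otherwise.
This shows that $G$ is a $p$-group and that $\pi_G(n)\le p^3f(2pn)$.
Finally, choose $q$ with $n\le q\le pn$. By ii), $\pi_G(4pn)\ge f(q)\ge f(n)$.
\end{proof}

\section{Prescribed period growth: proofs of the main results}\label{Sproofs}

\begin{proof}[Proof of Theorem~\ref{TLie}]
Take the algebra of Theorem~\ref{Tslow} and extend the scalars to $K$.
The resulting algebra $L$ satisfies $e_L(n)\le5\beta(n)-2$ for large $n$, and this is $o(\sqrt n)$ by~\eqref{logstar}.
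Theorem~\ref{Traise} with $g=\log_pf$ gives claims i) and iii). Claim ii) follows from i).

Now we prove the converse. Let $L$ have $d$ generators, and suppose that $k=e_L(n)$ is finite.
Since $L=L^{(n)}+D_{n+1}(L)$, the quotient $\bar L=L/D_{n+1}(L)$ satisfies $x^{p^k}=0$.
As $K$ is infinite, $\bar L$ has strict exponent $p^k$.
Its generators generate an $\Fp$-algebra of the same strict exponent, which spans $\bar L$ over $K$.
By Corollary~\ref{Cb}, $\dim\bar L\le b(k+c)$, where $c$ depends only on $d$.

The algebra $\oplus_iD_i(L)/D_{i+1}(L)$ is infinite dimensional and generated in degree one.
If its components vanished in all degrees $i$ with $m<i\le pm$, for some $m\ge1$,
then all commutators and all their $p$-powers of degree above $m$ would vanish.
So each such interval contains a nonzero component, and $\dim\bar L\ge\log_pn$.
Hence $b(k+c+1)\ge p^{b(k+c)}\ge n$. This means that $\zeta(n)\le p^{c+1}\pi_L(n)$.
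\end{proof}

Below we use the following reduction. If $f\succcurlyeq f_0$,
then $f$ is equivalent to a non-decreasing function $f'\ge f_0$ whose values are powers of $p$.
To get $f'$, round $cf(cn)$ up to a power of $p$, for a suitable $c$.

\begin{proof}[Proof of Corollary~\ref{Cad}]
Take $\LL$ from Theorem~\ref{TLie} with $\pi_\LL\sim f$, and put $L=P(\LL)$.
By Lemma~\ref{LP}, $L$ has intermediate growth, and $\eta_L\le\pi_L\le p\,\pi_\LL$.
For $x\in\LL$ and $1\in u(\LL)$ we have $(\ad x)^j(1)=x^j$. So $\eta_L\ge\pi_\LL/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgroup}]
Claim i) is Theorem~\ref{TraiseG}. Claim ii) follows from i) and Theorem~\ref{TslowG}.
For iii), take a quotient $Q$ of $G$ with $n\le|Q|\le pn$.
All its elements have length less than $pn$, so its exponent divides $p^k$, where $k=e_G(pn)$.
By Lemma~\ref{LextG}, $n\le b_\gr(k+c)$. Hence $\zeta_\gr(n)\le p^c\pi_G(pn)$.
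\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cexpl}]
Claim i) follows from~\eqref{logstar} and the two main theorems.

For ii), we may assume that $h$ is non-decreasing. Put $f_0(n)=p^{5\log_p^*n}$.
Define $f\ge f_0$ by repeating three steps.
First, at some argument $n$, jump to a value that is at least $nh(n^2)$ and at least $f_0(n)$.
Next, stay constant until the unbounded function $f_0$ catches up, say at $n'$.
Finally, follow $f_0$ up to $(n')^4$.

Let $\pi\sim f$ be given by i), with equivalence constant $c$.
For large $n$ and $n'$ as above, we get $\pi(n^2)\ge f(n)/c>h(n^2)$,
and $\pi((n')^2)\le cf_0(c(n')^2)=O(f_0((n')^2))$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bah} Yu.~A.~Bahturin, {\it Identical relations in Lie algebras}, VNU Science Press, Utrecht, 1987.
\bibitem{BaOl} Yu.~A.~Bahturin, A.~Yu.~Olshanskii, Large restricted Lie algebras, {\it J. Algebra} {\bf 310} (2007), 413--427.
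\bibitem{BaSu} L.~Bartholdi, Z.~\v Suni\'c, On the word and period growth of some groups of tree automorphisms,
{\it Comm. Algebra} {\bf 29} (2001), 4923--4964.
\bibitem{BeZe} J.~Bell, E.~Zelmanov, On the growth of algebras, semigroups, and hereditary languages,
{\it Invent. Math.} {\bf 224} (2021), 683--697.
\bibitem{BBIP} A.~Bishop, C.~Bodart, L.~Issini, D.~Perego, Period growth and co-context-free groups, arXiv:2601.13058.
\bibitem{Brad} H.~Bradford, Quantifying lawlessness in finitely generated groups, arXiv:2112.08875.
\bibitem{Golod} E.~S.~Golod, On nil-algebras and finitely approximable $p$-groups,
{\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 28} (1964), 273--276.
\bibitem{GrZe} B.~Greenfeld, E.~Zelmanov, Nil algebras, Lie algebras and wreath products with intermediate and oscillating growth,
arXiv:2211.02815.
\bibitem{Gri80} R.~I.~Grigorchuk, On the Burnside problem for periodic groups,
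{\it Funktsional. Anal. i Prilozhen.} {\bf 14} (1980), no.~1, 53--54.
\bibitem{Gri84} R.~I.~Grigorchuk, Degrees of growth of finitely generated groups and the theory of invariant means,
{\it Math. USSR-Izv.} {\bf 25} (1985), 259--300.
\bibitem{GuSi} N.~Gupta, S.~Sidki, On the Burnside problem for periodic groups, {\it Math. Z.} {\bf 182} (1983), 385--388.
\bibitem{Jac} N.~Jacobson, {\it Lie algebras}, Interscience, New York, 1962.
\bibitem{KaPa} M.~Kassabov, I.~Pak, Groups of oscillating intermediate growth, {\it Ann. of Math.} {\bf 177} (2013), 1113--1145.
\bibitem{Pe06} V.~M.~Petrogradsky, Examples of self-iterating Lie algebras, {\it J. Algebra} {\bf 302} (2006), 881--886.
\bibitem{Pe20} V.~Petrogradsky, Nil restricted Lie algebras of oscillating intermediate growth, arXiv:2004.05157.
\bibitem{Pets} J.~M.~Petschick, Groups of small period growth, arXiv:2201.04525.
\bibitem{ShZe} I.~P.~Shestakov, E.~Zelmanov, Some examples of nil Lie algebras, {\it J. Eur. Math. Soc.} {\bf 10} (2008), 391--398.
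\bibitem{Smith} M.~K.~Smith, Universal enveloping algebras with subexponential but not polynomially bounded growth,
{\it Proc. Amer. Math. Soc.} {\bf 60} (1976), 22--24.
\bibitem{VLZ} M.~Vaughan-Lee, E.~I.~Zelmanov, Bounds in the restricted Burnside problem,
{\it J. Austral. Math. Soc. Ser. A} {\bf 67} (1999), 261--271.
\bibitem{Witt} E.~Witt, Die Unterringe der freien Lieschen Ringe, {\it Math. Z.} {\bf 64} (1956), 195--216.
\bibitem{Ze90} E.~I.~Zelmanov, Solution of the restricted Burnside problem for groups of odd exponent,
{\it Math. USSR-Izv.} {\bf 36} (1991), 41--60.
\bibitem{Ze91} E.~I.~Zelmanov, A solution of the restricted Burnside problem for 2-groups,
{\it Math. USSR-Sb.} {\bf 72} (1992), 543--565.
\end{thebibliography}
\end{document}
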